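\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\textsf{R}}
\newcommand{\Lf}{\textsf{L}}

\title{Tours of Arbitrary Leapers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A piece in dimension $d$ is a finite set of moves in $\Z^d$ invariant under permutations and sign changes of the coordinates. It is free when its moves generate $\Z^d$. We prove that, for all $d \ge 2$, every free piece tours every sufficiently large board on which the chessboard colouring permits a tour. This settles two conjectures of Erde on generalised knights and extends them to all compound pieces. We prove also that a skew free $(p, q)$-leaper tours the board of size $(p + q) \times n$ for all sufficiently large even $n$. No narrower board can be toured, and so this confirms a conjecture of Beluhov.
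\end{abstract}

\section{Introduction} \label{intro}

A \emph{piece} in dimension $d$ is a nonempty finite set $S$ of nonzero vectors in $\Z^d$, its \emph{moves}, closed under permuting the coordinates and changing their signs. When all moves arise in this way from a single vector $(a_1, \ldots, a_d)$, the piece is the \emph{$(a_1, \ldots, a_d)$-leaper}. The knight is the $(1, 2)$-leaper. The king is a compound of the $(0, 1)$-leaper and the $(1, 1)$-leaper.

A \emph{board} is a product of $d$ integer intervals, and its elements are \emph{cells}. Join two cells when they differ by a move. A \emph{tour} is a Hamiltonian cycle in this graph, and an \emph{open tour} is a Hamiltonian path.

There are two evident obstacles to a tour. First, the moves must generate $\Z^d$, in which case we call the piece \emph{free}. A compound can be free even though none of its leapers is, as with $(1, 1)$ and $(0, 3)$. Second, if every move has an odd sum of coordinates, then the piece alternates between the two colours of the chessboard, and the number of cells must be even.

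\medskip

\emph{Question \textbf{A}.} Are these the only obstacles on large boards?

\medskip

\emph{Question \textbf{B}.} How narrow can a toured board be?

\medskip

For boards without a boundary, connectivity is enough. This is due to Nash-Williams \cite{NW} for infinite boards and follows for tori from the Hamiltonicity of Cayley graphs of finite abelian groups \cite{CQ}. The difficulty lies at the boundary, where a cell can have as few as two neighbours.

For the knight, the toured boards were determined by Schwenk \cite{S} in the plane, by DeMaio and Mathew \cite{DM} in space, and by Erde, Gol\'enia, and Gol\'enia \cite{EGG} in all dimensions. Erde conjectured a positive answer to Question \textbf{A} for free leapers in the plane \cite[Conjecture 1]{E}, and also for free leapers in any dimension whose moves have a zero entry \cite[Conjecture 3]{E}. The former statement is called the even area conjecture.

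Knuth \cite{Kn} constructed tours for two infinite families of planar leapers. Kam\v{c}ev \cite{Ka} treated the $(1, q)$-leapers on large cubes of even side. Beluhov showed that every free planar leaper tours some board \cite{B1}, and then that it tours all large boards with two even sides \cite{B2}. On the line, pieces with two move lengths were dealt with by L\"owenstein, Rautenbach, and Sot\'ak \cite{LRS}. We know of no published general result for compound pieces in dimension two or more, or for leapers which move along three or more axes at once.

Question \textbf{B} has been studied for \emph{skew} free $(p, q)$-leapers, those with $0 < p < q$. Here freeness means that $p$ and $q$ are coprime and $p + q$ is odd. By \cite[Theorem 1]{Kn}, both sides of a toured board are at least $p + q$. Beluhov conjectured that the height $p + q$ is always attained \cite[Conjecture 4]{B2}, and checked this for $p + q \le 15$.

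We prove the following.

\begin{theorem} \label{main}
Let $d \ge 2$ and let $S$ be a free piece in dimension $d$. Then there is an $N$ such that $S$ tours every board whose sides are all at least $N$, unless every move has an odd sum of coordinates and every side is odd. In that case $S$ has an open tour.
\end{theorem}

This answers Question \textbf{A} for all pieces, and it contains both of the conjectures from \cite{E} cited above.

\begin{theorem} \label{narrow}
Every skew free $(p, q)$-leaper tours the board of size $(p + q) \times n$ for all sufficiently large even $n$.
\end{theorem}

Two of our ingredients come from \cite{B2}. One is the merging of cycles by rhombus switches. The other is the scarf, which lifts a cycle of the cross-section to the board by means of fixed perfect matchings along the remaining axis. A scarf imposes a divisibility condition on the length of the board, and all of its cycles stay within short intervals of that axis. We remove both limitations by letting the matchings change, a few at a time, as we travel along the board.

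\section{Preliminaries} \label{prelim}

We write $[a; b)$ for the set of integers $x$ with $a \le x < b$. The standard basis is $e_1, \ldots, e_d$. A cell $(u, x)$ has \emph{row} $u \in \Z^{d - 1}$ and \emph{position} $x \in \Z$, and positions increase to the right. Cells lie \emph{over} their rows. For a vector $s$, we write $s'$ for $s$ with its last entry deleted.

Let $\Lambda$ be the lattice generated by a piece $S$, and let $\Lambda_0$ consist of the sums of an even number of moves. For any fixed move $t$, the vectors $s + t$ with $s \in S$ generate $\Lambda_0$. The unqualified word \emph{coset} means a coset of $\Lambda$, or the part of the board within it.

We call $S$ \emph{bipartite} if $\Lambda_0 \neq \Lambda$. We call it \emph{admissible} if it is not bipartite or if $\Lambda = g\Z^d$ for some positive integer $g$. For an admissible bipartite piece, colour the cell $z$ black or white according to the parity of $\sum_i \lfloor z_i/g \rfloor$. Since $g\Z^d$ has only one subgroup of index two invariant under permutations of the coordinates, every move changes the colour. Within each coset of a board, the numbers of black and white cells differ by at most one. They are equal if some side is divisible by $2g$.

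A \emph{pseudotour} is a spanning graph with all degrees equal to two. A \emph{rhombus} in a graph is a pair of its edges of the form $f$, $f + s$ with $s \in S$. A family of rhombi \emph{ties} two components if we can pass from one to the other by a chain of its rhombi. The next lemma is a form of the rhombus switches lemma of \cite{B1, B2}.

\begin{lemma} \label{rhombus}
Consider a family of rhombi in a pseudotour, no two with a common edge. Then we can merge each class of tied cycles into one cycle, deleting only edges of these rhombi and adding only moves.
\end{lemma}

\begin{proof}
Take the rhombi one at a time. If $f$ and $f + s$ currently lie in different cycles, replace them with the two edges joining their corresponding endpoints.
\end{proof}

We will often orient our graphs. A \emph{source} has two outgoing edges and a \emph{sink} has two incoming ones. A cycle has equally many sources and sinks, and so a cycle without sinks is directed and has no sources.

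A move is \emph{axial} if it has only one nonzero entry. It is \emph{uneven} if its entries do not all have the same $2$-adic valuation, that of zero being infinite. A graph is \emph{straight along $t$} on a set $Z$ if it joins each $z \in Z$ to both of $z \pm t$.

The following statement is suited to induction on the dimension.

\begin{proposition} \label{ind}
Let $d \ge 2$, let $S$ be admissible, and let $t$ be an uneven move, chosen to be axial if $S$ has an axial move. If $S$ is bipartite, let $\theta \in \Lambda_0$ have at least two nonzero entries. Let $r$ be a positive integer.

Then every board with sufficiently large sides has a pseudotour which consists of one cycle on each coset and is straight along $t$ on some cube of side $r$. All of its edges are moves, except that for bipartite $S$ each cycle of odd length has exactly one edge equal to $\pm\theta$.
\end{proposition}

The proof occupies Sections \ref{lines}--\ref{large}. In these sections, \emph{bounded} means bounded in terms of $S$, $t$, $\theta$, and $r$.

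\section{Lines} \label{lines}

The induction has two starting points. The first is in dimension one.

\begin{lemma} \label{cap}
Let $b$ and $c$ be coprime positive integers with $b$ even. Then the nonnegative integers have an acyclic pseudotour, with edges of lengths $b$ and $c$, which contains all but finitely many of the edges of length $b$.
\end{lemma}

\begin{proof}
Let $m = b + c$. Begin with all edges $x \to x + b$. Each vertex of $[0; b)$ lacks one edge. The pairs $\{x, x + c\}$ with $x \in [0; b)$ and $\lfloor x/c \rfloor$ even are disjoint, cover $[0; b)$, and lie in $[0; m)$. If $x + c < b$, add the edge $x \to x + c$. Otherwise lay a \emph{track}: For every $y \ge 0$ with $y \equiv x \pmod m$, add $y + c \to y$ and delete $y + c \to y + m$. Call these $y$ the \emph{stops} of the track. Now all degrees are two. To \emph{cut} a track at a stop $y$ is to undo the changes made for $y$ and all later stops, which leaves $y$ short of one edge.

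The number of tracks is even because $b$ is. We terminate them two at a time. List the residues modulo $m$ cyclically in steps of $c$, so that each remaining track occupies two consecutive residues. Since $m$ is odd, some two neighbouring tracks have stops congruent to $y$ and $y + (2k + 1)c$, with the residues $y + 2c, y + 3c, \ldots, y + 2kc$ unoccupied.

If $c > b$, cut the first track at a stop $y_0$ and put $y_i = y_0 + i(c - b)$. Add $y_i \to y_i + c$ for $0 \le i \le k$, delete $y_i \to y_{i - 1} + c$ for $1 \le i \le k$, and cut the second track at $y_k + c$.

If $c < b$, cut the second track at a stop $y_0$ and put $y_i = y_0 + i(b - c)$. Add $y_i - c \to y_i$ for $0 \le i \le k$, delete $y_{i - 1} - c \to y_i$ for $1 \le i \le k$, and cut the first track at $y_k - c$.

As $b \equiv -c \pmod m$, no other remaining track is touched, and all degrees are two again. We take each $y_0$ far to the right of the origin and of the earlier terminations, with one exception: When $c > b$, the first $y_0$ is the first stop of its track.

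There are no sinks, so any cycle is directed. If $c < b$, every leftward edge has length $c$ and is followed by a rightward edge of length $b$, so there is no cycle. If $c > b$, every leftward edge lies within an interval $[im; (i + 1)m)$, and hence so does every cycle. The pairs at distance $b$ or $c$ in such an interval form a single cycle of length $m$. For it to be directed, all of its edges of length $c$ must point left. But the first track to be cut has no leftward edges.
\end{proof}

The second starting point is a piece with an axial move.

\begin{lemma} \label{axial}
Proposition \ref{ind} holds when $t$ is axial.
\end{lemma}

\begin{proof}
Let $t = ae_d$ with $a > 0$. Call the parts of the board in the cosets of $\Z t$ \emph{lines}, and its parts in the cosets of $a\Z^d$ \emph{sheets}. Let $\Lambda_1 \subseteq \Lambda_0$ consist of all $av$ such that $v \in \Z^d$ has an even sum. Begin with all edges $z \to z + t$.

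The lines of a sheet form a grid of dimension $d - 1$. Order them along a Hamiltonian path of that grid. If their number is even, join their first cells in consecutive pairs. If it is odd, choose any line in an even place, delete its first edge, add edges from its first cell to the first cells of its two neighbours in the order, and pair up the other lines. This leaves one cell of degree one, a \emph{tail}, whose class modulo $\Lambda_1$ does not depend on the choice. Do the same at the right end, with orientations reversed, calling the cells of degree one \emph{heads}.

There are at most $2a^d$ of these loose ends, with an even number in each coset. For bipartite $S$, counting degrees shows that the excess of black loose ends in a coset is twice its excess of black cells. So we can pair up the loose ends within cosets in such a way that, for bipartite $S$, partners have opposite colours apart from one pair in each coset of odd size. Give each pair a large cube of rows of its own, far from the other cubes and from the boundary. Place both partners deep inside it, one far from the other in the direction $-e_1$. If exactly one is a tail, let it be the one in the direction $-e_1$.

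Consider a tail $z$ with partner $z^*$ in the direction $e_1$. (Two heads are handled symmetrically.) Let $s \notin \Z t$ be a move with nonnegative last entry. To \emph{push} the tail by $s$, add $z + s \to z$ and delete $z + s \to z + s + t$. The tail is now at $z + s + t$, strictly further right. These vectors $s + t$ generate the finite group $\Lambda_0/\Lambda_1$. Indeed, modulo $\Lambda_1$ the vector $-s + t$ is the negative of $s + t$, and a move $kt$ is congruent to the move $kae_1$.

Thus boundedly many pushes make the tail congruent to $z^* - ae_1$ modulo $\Lambda_1$. For a pair of equal colours we include one push by $\pm\theta$. Pushes by $\pm ae_i$ with $i < d$ preserve the congruence, and we use them to bring the tail onto the line of $z^* - ae_1$ from the side of $-e_1$. If $z^*$ is a head, push the tail back and forth between that line and the next one in the direction $-e_1$. If $z^*$ is a tail, push $z^*$ back and forth between its own line and the next one in the direction $e_1$. Either way, the partners eventually differ by $ae_1$, and we join them.

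We now have a pseudotour. It has no directed cycles: A directed path which has used the edge of a push of a tail can go on only to edges of later pushes of that tail, and symmetrically for heads. All sources are near the left end and all sinks are near the right end. Therefore, every cycle crosses the middle of the board.

Near the middle all lines are intact, apart from some pairs of lines far from each other. Each such pair carries one path, which uses every other edge of both lines. So two lines that differ by a move either carry the same path or contain many rhombi. Choose one rhombus for each two lines of the latter kind, edge-disjointly and within a bounded distance from the middle. They tie together all cycles of each sheet, and also any two sheets that differ by a move. Lemma \ref{rhombus} completes the proof, as a cube of side $r$ away from all of our changes remains straight.
\end{proof}

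\section{Wires} \label{wires}

Let $S$ be admissible. A \emph{pattern} $P$ is a pseudotour on a finite set of rows in which each edge $uv$ has a label $\ell \ge 0$ with $(v - u, \ell) \in S$. Over an edge with label zero we always use all edges $(u, x)$---$(v, x)$.

Over an edge with label $\ell > 0$, the edges $(u, x)$---$(v, x \pm \ell)$ form $2\ell$ two-way infinite paths, which we call \emph{wires}. The cells of a wire in row $u$ and its cells in row $v$ are its two \emph{halves}. A wire has two perfect matchings. In each, the cells of one half, the \emph{active} half, are matched to the right. When the edge is oriented as $u \to v$, we say that the wire is \R{} if its half in row $u$ is active, and \Lf{} otherwise.

A \emph{state} is a choice of one matching on every wire. It gives a pseudotour over $P$ whose components follow the cycles of $P$ without ever turning back.

The \emph{left loom} is the state in which no edge joins a position $x < 0$ to a position $x \ge 0$. Explicitly, $(u, x)$ is active on a wire with label $\ell$ if and only if $\lfloor x/\ell \rfloor$ is even. For a board with positions $[0; n)$, the \emph{right loom} is the translate of the left loom by $ne_d$. The scarves of \cite{B2} arise when the two looms coincide.

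We will build our graphs from left to right, passing from one loom to the other. A wire can be \emph{flipped} at a cell $z$, meaning that its old matching is used to the left of $z$ and the other one to the right. If $z$ was active, it is left uncovered and we speak of a \emph{gap}. If not, it is covered twice and we speak of an \emph{overlap}. Two \emph{operations} preserve all degrees:
\begin{itemize}
\item A \emph{turn} at a cell which is active on exactly one of its two wires makes a gap on one of them and an overlap on the other.
\item A \emph{chord} is a new edge $z$---$(z + s)$, together with a gap at each of its ends.
\end{itemize}

The \emph{charge} of a state in a coset is defined as follows. For bipartite $S$, it is the number of wires in that coset whose active half is black. Otherwise, it is the number modulo two of wires in that coset on which the state differs from the left loom. Turns preserve all charges, and so do chords along moves.

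\begin{lemma} \label{charge}
Let $n$ be large. If $S$ is not bipartite, the two looms have equal charges. If $S$ is bipartite, the difference of their charges in a coset is twice the excess of black cells over $P$ in that coset with positions in $[0; n)$.
\end{lemma}

\begin{proof}
The cells of a wire with positions in $[0; n)$ form a path. Its first cell is active in the left loom and its last cell is inactive in the right loom. So the looms differ on this wire exactly when the path has an odd number of cells, and in the bipartite case the wire contributes its excess of black cells to the difference. These paths and the edges with label zero together cover every cell twice.
\end{proof}

Through the end of Section \ref{gates}, we assume the following. The piece has no axial moves, and $t = (t', a)$ with $a > 0$. Each cycle of $P$ has at most one label zero. The pattern is straight along $t'$ on a large cube $Z$, and all of the edges involved have label $a$ and are oriented along $t'$. Finally, every cycle of $P$ meets a cube $C_0$ of bounded size at the centre of $Z$.

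\begin{lemma} \label{mobile}
There is a cube $C \supseteq C_0$ of bounded size with the following property, provided that $Z \supseteq C$. Allow all turns, and all chords along moves over $C$ whose two gaps are both on outgoing wires or both on incoming wires. Then any two states with equal charges are joined by a sequence of allowed operations. Of the wires on which the two states agree, at most four are altered at any one time.

For bipartite $S$, the same holds when the charges differ by two in some cosets, if in each of these we use exactly one such chord along $\theta$.
\end{lemma}

\begin{proof}
We \emph{link} halves of distinct wires as follows. Halves with a common cell are linked. Next, let $s$ be a move other than $(\pm t', \pm a)$, and let $z$, $z + t$, $z + s$, and $z + s + t$ lie over $C$. The wires through the edges $z$---$(z + t)$ and $(z + s)$---$(z + s + t)$ are distinct because $s' \neq 0$. Link the half of the first which contains $z$ with the half of the second which contains $z + s + t$. Lastly, whenever two halves are linked, link the two opposite halves as well.

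If exactly one of two linked halves is active, one allowed operation flips both wires. For a link of the second kind, this is either the chord $z$---$(z + s)$ or the chord $(z + t)$---$(z + s + t)$.

Call two cells equivalent if the halves containing them are connected by links. Cells joined by two consecutive edges of wires are equivalent. A cycle of $P$ stays connected without its edge of label zero, so each cell is equivalent to one within a bounded distance from the cells over $C_0$. Well inside $C$, each cell $z$ is equivalent to $z \pm 2ae_d$ and to $z \pm (s + t)$ for every move $s$. Modulo $2ae_d$ only boundedly many cells need to be compared. Hence for a suitable $C$ any two cells congruent modulo $\Lambda_0$ are equivalent.

In particular, the links connect the wires of each coset. Choose a spanning tree on them, and mark one half of each wire so that the links of the tree join marked halves to marked halves. Call a wire \emph{full} if its marked half is active, and \emph{empty} otherwise. An operation along the tree moves the contents of a full wire to an empty neighbour. Thus we can exchange any full wire $w$ with any empty wire $w^*$. On the path from $w$ to $w^*$, move the contents of the last full wire to $w^*$, then move those of the previous full wire to the vacated place, and so on. At most two wires other than $w$ and $w^*$ are altered at any one time.

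If $S$ is bipartite, the marked halves all have the same colour. So two states of equal charge have equally many full wires, and exchanges suffice. If $S$ is not bipartite, the two halves of a wire are connected by links, and so some link joins a marked half to an unmarked one. An operation along this link empties two full wires or fills two empty ones. By making exchanges before it and undoing them afterwards, we can apply it to any two full wires or any two empty ones, with at most four other wires altered at a time. This suffices again. For the last claim, the construction of links with $\theta$ in place of $s$ gives a link of this kind.
\end{proof}

\section{Gates} \label{gates}

A \emph{gate} is a progression of cells over $Z$ with difference $2ae_d$. Its cells share an incoming wire and an outgoing wire. The gate is \emph{open} where both of these are \R. For consecutive cells $z$ and $z + 2ae_d$ of an open gate, the edge leaving $z$ and the edge entering $z + 2ae_d$ differ by the move $(-t', a)$. So they form a rhombus, and an open gate ties together all components which meet it.

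We need gates that no cycle can avoid, even at the ends of the board. Suppose that there is a move $s = (s', c)$ with
\begin{equation} \label{rung}
c \ge 0, \qquad c \not\equiv a \pmod{2a}, \qquad s' \notin \Z t'.
\end{equation}
A \emph{ladder} in $Z$ consists of two \emph{rails} of rows $u_i = u_0 + it'$ and $v_i = u_i + s'$, where $i$ runs over an interval. A \emph{lane} is the set of cells $(u_i, x)$, or of cells $(v_i, x)$, with a given value of $x + ia$ modulo $2a$. In any state, a path along a rail stays in one lane. Each lane meets each of its rows in a gate.

\begin{lemma} \label{ladder}
Let $K \ge 2a$. Over a ladder whose length depends only on $a$ and $K$, we can modify the left loom within a bounded distance from the left end so that:
\begin{itemize}
\item[(a)] All degrees and charges are preserved, and all new edges are moves;
\item[(b)] Some gates, no two with a common wire, become open from some cell onwards, with at least $K$ of them in each lane;
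\item[(c)] Every cycle with a cell over the ladder meets the open part of one of these gates.
\end{itemize}
\end{lemma}

\begin{proof}
Call a position $x$ \emph{low} if $\lfloor x/a \rfloor$ is even and \emph{high} otherwise. Since $c - a$ is nonzero modulo $2a$, any $2a$ consecutive terms of a progression with difference $\pm(c - a)$ include both kinds.

A \emph{splice} at $(u_i, x)$, where $x \in [0; a)$, goes as follows. Make a gap at this cell on its incoming wire, which opens a gate. Add the edge $(v_i, x + c) \to (u_i, x)$, which we call a \emph{rung}. If $x + c$ is low, make a gap at $(v_i, x + c)$ on its incoming wire, opening a second gate, and stop. If it is high, delete the edge $(v_i, x + c) \to (v_{i + 1}, x + c - a)$. The latter cell is low and lacks an incoming edge. Give it a rung from $(u_{i + 1}, x + 2c - a)$, and continue in the same way. The splice stops after at most $2a$ rungs. It flips two wires, with gaps an odd number of moves apart, and so it preserves the charges. Splices on the other rail are defined in the same way.

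A \emph{round} consists of $4a$ splices, one for each rail, each $x \in [0; a)$, and each parity of $i$. In every lane it opens one gate from its very first cell. Make $K$ consecutive rounds, giving all splices separated ranges of $i$ in the interior of the ladder. This proves (a) and (b).

Suppose that a cycle violates (c). Over the ladder there are no sinks and all sources lie in open gates. So the cycle contains a directed path along the whole ladder. Every edge of a flipped part of a wire ends in an open gate, so this path uses only rungs and edges of the loom. The low end of its current loom edge keeps its position between rungs and moves by $a - c$ at each rung. So there are fewer than $2a$ rungs on the path, and it passes through some round without using one. There it stays in a single lane and meets an open gate.
\end{proof}

A point reflection preserves $S$, the ladder, and the property of being \R. So the same lemma holds for the right loom at the right end.

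\section{Tours on Large Boards} \label{large}

\begin{proof}[Proof of Proposition \ref{ind}]
We use induction on $d$. By Lemma \ref{axial}, we may assume that $S$ has no axial moves. By symmetry, we may take the entries of $t = (t', a)$ to be nonnegative and rearrange them at will.

\smallskip

\emph{Step 1. Patterns.} We show that every sufficiently large board of dimension $d - 1$ has a pattern as assumed in Section \ref{wires}, with $Z$ of any prescribed size.

Let $d = 2$. Write $t = (b, a)$, where $b$ has the greater $2$-adic valuation. In each residue class modulo $\gcd(a, b)$, use a scaled copy of the graph of Lemma \ref{cap} at one end of the interval and a reflected copy at the other. The result is straight along $b$ away from the ends. Every cycle runs through the whole of the straight part, and so meets any $b$ consecutive rows in it. Label the edges of length $b$ with $a$ and the edges of length $a$ with $b$.

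Let $d \ge 3$. Since $t$ is uneven and not axial, we can arrange that $a > 0$ and that $t'$ is uneven. Let $S'$ consist of all $s'$ such that $s$ is a signed permutation of $t$ with nonzero last entry. This is a piece whose moves all have the same number of nonzero entries. Denote its lattices by $\Lambda'$ and $\Lambda'_0$. To check that it is admissible, we may scale $t$ so that its entries are coprime. Sign changes then show that $2\Z^{d - 1} \subseteq \Lambda'_0$.

If $t$ has a nonzero even entry, then two moves of $S'$ differ by an odd multiple of $e_1$. So $\Lambda'_0 = \Z^{d - 1}$ and $S'$ is not bipartite. Otherwise $t$ consists of $k \ge 2$ odd entries and at least one zero. Swapping an odd entry with a zero shows that $\Lambda'_0$ contains all vectors with even sum. If $k$ is odd, $S'$ is again not bipartite. If $k$ is even, then $\Lambda' = \Z^{d - 1}$, and in the role of $\theta$ for $S'$ we take $t$ with one zero deleted.

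Apply the induction hypothesis to $S'$ and $t'$. Label the edges along $t'$ with $a$, and give all other moves of $S'$ any valid positive labels. The exceptional edges, at most one per cycle, take the label zero. Each cycle covers a coset of $\Lambda'$, and so it meets a bounded cube $C_0$.

In both cases \eqref{rung} can be satisfied. Obtain $s$ from $t$ by swapping $a$ with an entry $c$ of a different valuation, taking $c = 0$ if possible. Then $c$ is not an odd multiple of $a$. If $c = 0$ or $d = 2$, then $s' \notin \Z t'$ automatically. Otherwise we can ensure this by changing one sign in $s'$.

\smallskip

\emph{Step 2. Bricks.} Let $M$ be the number of cosets, let $T = 4(d - 1)M$, and let $K = 2a + 2T + 7$. Take $C$ from Lemma \ref{mobile}, and a larger bounded cube $C^+$ of side at least $r$, as required at the end of Step 4. On each line $u + \Z t'$ which meets $C$, choose one rail before $C^+$ and one rail after it. Complete them to pairwise disjoint ladders outside $C^+$, long enough for Lemma \ref{ladder}. Let $Z$ contain all of this in its interior and have side divisible by $2M$.

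Cut each of the first $d - 1$ sides of the board into intervals of bounded length, all long enough for Step 1. If $S$ is bipartite, let all but one of the intervals on each side have length divisible by $2g$. This cuts the board into \emph{bricks} $B \times [0; n)$, and we equip each $B$ with a pattern. For bipartite $S$, all bricks but one have equally many cells of the two colours in every coset. Let $D$ be bounded but much greater than $|B|$ times the length of the longest move, and much greater than the distance in Lemma \ref{ladder}.

For every two bricks with a common facet and every coset, we will add two moves in that coset between the two bricks. Such moves occur periodically along the facet. For bipartite $S$, translation by $ge_d$ swaps the colours, and we choose the two moves so that their ends in each brick have opposite colours. Call these ends \emph{terminals}. A brick has at most $T$ terminals. Since a brick has boundedly many neighbours, we can place all terminals within a bounded range of positions, with those of any one brick at any prescribed bounded distance from each other.

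\smallskip

\emph{Step 3. States.} Fix a brick. Apply Lemma \ref{ladder} to all of its ladders at both ends. This gives a state $\sigma$ with its \emph{left gates} and a state $\sigma^*$ with its \emph{right gates}.

Let $\mu$ be the left loom with all wires that leave the rows of $Z$ made \R. The flipped wires correspond to the cells of $Z \times [a; 2a)$. Each coset contains an even number of these cells, half of them black when $S$ is bipartite. So $\mu$ has the same charges as $\sigma$.

From left to right, we do the following. First we pass from $\sigma$ to $\mu$ by Lemma \ref{mobile}. We keep $\mu$ on an interval $[X - 3D; X + 3D)$. Then we make a gap at each terminal. If the terminal is not active on the wire we wish to use, we first flip that wire together with one other wire, by Lemma \ref{mobile}. A wire over $Z$ can be chosen for this so that the charge is preserved. After the last terminal, the charges are those of the left loom again. Finally we pass to $\sigma^*$ by Lemmas \ref{charge} and \ref{mobile}. This uses one chord along $\theta$ in each coset of odd size when $S$ is bipartite, and none otherwise.

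Call these operations and terminals \emph{events}. We place the events of each brick at least $D$ apart and at least $D$ from the modifications at the ends. Their number is bounded, so there is room for them once $n$ is large. Together with the moves between bricks, we obtain a pseudotour of the board.

To the left of $X$, at most four wires of left gates are \Lf{} at any time. To the right of $X$, at most $2T + 4$ wires of right gates are. An event flips at most two wires. So at each event, every lane of every ladder has a gate of the appropriate side which is open both before and after it.

\smallskip

\emph{Step 4. Rhombi.} Consider the components of our graph within one brick. Tie them by the rhombi of the open left gates to the left of $X$, and by those of the open right gates to the right of $X$. We claim that every class of tied components has a cell within $D$ of position $X$.

Otherwise some class lies wholly on one side. The argument is the same for both sides, so say it is the left. Let $z$ be a rightmost cell of the class.

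Suppose that $z$ is within $D/2$ of the modifications at the end. Its component is then a cycle which meets no event. This cycle has a cell over a ladder, since otherwise it would follow a whole cycle of $P$, and each of these contains a rail. By Lemma \ref{ladder} it meets a gate which stays open up to the first event. This contradicts the choice of $z$.

So within $D/3$ of $z$ there is at most one event and no other modification. We show that the component of $z$ runs along a whole rail within $2|B|$ moves of $z$. Follow it in both directions, starting from a neighbour along a wire if $z$ belongs to the event. Away from the cells of the event it follows $P$ without turning back, and a full lap contains a rail. So we may assume that we obtain a path between cells of the event which never turns back and contains no rail.

The event is not a terminal, which has only one edge in the brick. It is not a turn, as then the path would return to its starting row and make a full lap. So it is a chord, and the path joins its two ends. These lie over $C$, and so the path stays over one line $u + \Z t'$. It therefore uses the outgoing wire at one end of the chord and the incoming wire at the other. But one of these has a gap there.

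Thus the component does run along a rail. It meets a gate which is open throughout the range within $D/3$ of $z$, and this again contradicts the choice of $z$. The claim follows.

Hence every class has a cell over $C_0$ within $2D$ of position $X$. Around these cells our graph is straight along $t$. Two of them in the same coset are joined by a sequence of moves which stays within a bounded distance from the segment between them. For each move $z$---$(z + s)$ so used, choose a rhombus whose edges leave $z + it$ and $z + s + it$. Since $t' \neq 0$, a line in the direction $t$ meets only boundedly many of these moves. So we can choose the rhombi edge-disjointly with all $i$ bounded. These bounds depend only on $S$, $t$, and $C_0$, and we take $C^+$ so large that the rhombi lie over it.

Now all components of one coset in one brick are tied, and the moves between terminals connect the bricks. No two of our rhombi share an edge, and all of their edges are along $t$. Lemma \ref{rhombus} gives one cycle on each coset. A cube of side $r$ over $C^+$ near position $X + 5D/2$ is untouched, and so it stays straight.
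\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A free piece is admissible, and it is bipartite exactly when all of its moves have odd sums. Its moves generate $\Z^d$ modulo two and $d \ge 2$, so some move has both an odd and an even entry. This move is uneven, and so is any axial move. Apply Proposition \ref{ind} with $\theta = e_1 + e_2$. We get a single cycle through all cells. It is a tour unless $S$ is bipartite and the number of cells is odd, when deleting its one exceptional edge leaves an open tour.
\end{proof}

\section{Tours on Narrow Boards I} \label{narrow-i}

We turn to Theorem \ref{narrow}. The knight is covered by \cite{S}, and so we assume that $q \neq 2p$. Let $\delta = q - p$.

The rows $[0; p + q)$ form one cycle $P$, with edges $y \to y + p$ labelled $q$ for $y < q$ and edges $y \to y - q$ labelled $p$ for $y \ge q$. We orient all edges over $P$ accordingly, and speak of \emph{$q$-steps} and \emph{$p$-steps}. The $p$-steps of $P$ separate its $q$-steps into $p$ \emph{runs} of length $\lfloor q/p \rfloor$ or $\lceil q/p \rceil$. There are no ladders now, but wires, turns, and charges still make sense. Gates do as well, between consecutive $q$-steps, with $t = (p, q)$.

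Call $[2qi; 2q(i + 1))$ \emph{block} $i$, and split it into a \emph{lower} and an \emph{upper} part of size $q$. The \emph{class} of a $q$-wire is the residue modulo $2q$ of the positions where its steps end. In the left loom, a $q$-wire is \Lf{} exactly when its class lies in $[0; q)$, and no $q$-step leaves its block.

A state is \emph{fast} if all $p$-wires are \R. In a fast state each step adds its label to the position modulo $2q$. A lap of $P$ adds $p^2 + q^2$, which is coprime to $2q$. So the pairs $(y, x \bmod 2q)$ form a single cycle $\Omega$ which all paths follow. One circuit of $\Omega$ uses every $q$-wire once. If $\lambda$ of them are \Lf, a circuit advances the position by
\begin{equation} \label{drift}
2q(p^2 + q^2 - \lambda).
\end{equation}
When this is positive, the state consists of $p^2 + q^2 - \lambda$ infinite paths.

We first get from the left loom to a fast state. For each row $y \ge q$ and each $x \in [0; p)$, let $j = \lfloor x/\delta \rfloor$ and make a turn in row $y$ at position
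\[ x + p + 2pj = 2qj + (x + p - 2\delta j). \]
The numbers $x + p - 2\delta j \in [p - \delta j; q - \delta j)$ are distinct and lie in $[1; q)$. So each turn is a source which makes two \Lf{} wires \R. Let $F$ be the resulting graph on the nonnegative positions. Its final state is fast and has $\lambda = q^2 - p^2$. We record what happens on the last step of each run:

\medskip

\noindent $(*)$ The wire of class $p$ is flipped at its first cell, and if $\delta < p$ then so are all wires with classes in $[p; q)$. If $\delta i \le p$, the wires with classes in $[q - \delta i; q)$ are flipped before block $i$.

\begin{lemma} \label{end}
The graph $F$ has no cycles.
\end{lemma}

\begin{proof}
There are no sinks, so a cycle $\Gamma$ is directed and has no sources. If all of its $p$-steps go right, it makes whole circuits of $\Omega$ in which at most half of the $q$-steps go left. This is impossible by \eqref{drift}.

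So $\Gamma$ has a leftward $p$-step. Each such step goes from $x + p + 2pk$ to $x + 2pk$ for some \emph{index} $k \ge 0$ and \emph{offset} $x$ with
\[ \delta(k + 1) \le x < p. \]
In particular $\delta < p$, and all runs have length one or two. The step starts at $2qk + \eta$ with $\eta \in [q - \delta k; 2p - 2\delta k)$. The $q$-step before it goes right, by $(*)$ if $\eta < q$ and as in the loom otherwise. Group these two steps together. The group advances the position by $\delta$.

Hence $\Gamma$ has leftward $q$-steps. Each one ends in the lower part of a block. The next one ends less than $q$ further left, and so not in an earlier block. Thus all of them lie in one block $i$. From now on, measure positions from $2qi$. All positions on $\Gamma$, except perhaps in the middles of groups, lie in $[0; 2q)$. A step of index $k$ ends less than $p$ away from the start of block $k$, so $k \in \{i, i + 1\}$.

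Suppose that $k = i + 1$. The step ends at $q + \xi$, where $\xi = x - 2\delta(i + 1) + q \in [q - \delta i; q)$. No $p$-step of $\Gamma$ starts at that position. A rightward one would leave the block as $\xi > \delta$, while leftward ones start below $2p - 2\delta i$ or above $2q$. A run of length two would go left and then return to $q + \xi$. So the next run has length one, and by $(*)$ it goes right and leaves the block. It must then begin another group, with index $i + 1$ and offset $x + \delta$. This cannot continue forever.

So all indices equal $i$. Each group then starts and ends in the lower part, and $\Gamma$ lies within the block. Every $q$-step and every leftward $p$-step passes from one part to the other.

No $p$-step of $\Gamma$ starts in $[p; q)$, as by $(*)$ it would start at a source or follow a step from the previous block. None starts in $[q + p; 2q)$ either, in view of the bounds above. Runs preserve positions modulo $q$, so no rightward $p$-step starts in $[0; \delta)$ or $[q; q + \delta)$. From $q + \delta$ onwards it would leave the block. Thus rightward $p$-steps start in $[\delta; p)$, and they too pass from one part to the other.

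Therefore, $\Gamma$ goes left and right alternately. Exactly $\delta$ runs have length two, so some $\lceil p/\delta \rceil$ consecutive $p$-steps of $P$ are separated by runs of length one. Since $p + q$ is odd, on one of any two consecutive laps they all go left. Their offsets start from at least $\delta$ and increase by $\delta$ each time. So the last one is at least $p$, a contradiction.
\end{proof}

\section{Tours on Narrow Boards II} \label{narrow-ii}

We travel between fast states by means of \emph{hops}. Let $w$ be an \Lf{} wire and let $w_1, w_2, \ldots$ be the steps after it in $\Omega$. Each hop has a target $q$-wire $w^*$.
\begin{itemize}
\item[(a)] Suppose that $w_1$ is a $p$-step over $y \to y^*$. Choose a cell $(y, x)$ on $w$ and let $w^*$ be the wire leaving $(y^*, x - p)$. If $w^*$ is \R, add a chord between these two cells, with gaps on $w$ and $w^*$.
\item[(b)] Suppose that the step before $w$ is a $p$-step, and let $w^*$ come just before that. If $w^*$ is \R, delete one edge of this $p$-step and make overlaps on $w$ and $w^*$ at its ends.
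\item[(c)] Suppose that $w_1$ is a $q$-step. Let $w^* = w_{2k}$ be the first $q$-step among $w_2, w_4, \ldots$. Then $w_1, w_3, \ldots, w_{2k - 1}$ are $q$-wires. Make a gap on $w$ at a cell where $w$ meets $w_1$. If $w_1$ is \Lf, make an overlap on it there and stop. Otherwise add the unused edge of $w_1$ at this cell, and delete the edge of $w_2$ leaving its other end. A cell on $w_3$ now lacks an edge, and we continue in the same way. If we get as far as $w^*$, we require it to be \R{} and make a gap on it in place of the deletion.
\end{itemize}
Each hop preserves all degrees and the charge. It either \emph{cancels} $w$ with another \Lf{} wire, making both \R, or makes $w$ \R{} and $w^*$ \Lf.

In (a) and (c), an added edge over a label $\ell$ joins a new source to a new sink. Together with the two adjacent edges it forms a path from one row to the next which advances by $3\ell$. We regard this path as one \emph{long step}. With this convention, only (b) has a sink, and only the long step of (a) departs from $\Omega$.

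When $q > 2p$, we make some preliminary hops. In each run, apply (c) to the wire $w$ of class $p$ on the last step but one. Then $w_1$ is \R, $w_2$ is a $p$-step, and $w_3$ is the \Lf{} wire of class $2p$ on the first step of the next run. So $w$ and $w_3$ cancel. These hops use distinct wires. They create no cycles, since directed cycles have no leftward $p$-steps in this case. We count them as part of $F$.

Let $\tau$ be the final state of $F$. It has at least four paths: at least $2p^2$ if $p \ge 2$, and exactly four if $p = 1$. It also has two open gates with no common wire. If $q > 2p$, these are formed by $w, w_1$ and by $w_3, w_4$ above. If $q < 2p$, there is a run of length two, and each of the $p \ge 2$ flipped wires on its last step gives one.

\begin{lemma} \label{safe}
Consider a fast state in which every \Lf{} wire other than $w$ is \Lf{} in $\tau$, and which has no more \Lf{} wires than $\tau$. Then a hop of $w$ creates no cycle.
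\end{lemma}

\begin{proof}
Fewer than $p^2 + q^2$ wires are \Lf{} on either side of the hop, counting both sides together. So every circuit of $\Omega$ advances. This settles (c). It also settles (b), because a directed path from the source to the sink would form a directed cycle with the deleted edge.

In (a), a cycle must use the long step from $(y, x - p)$ to $(y^*, x + 2p)$ and return by following $\Omega$. Let $Q$ be the return path up to its first visit to row $y$ at a position congruent to $x - p$ modulo $2q$. What remains consists of whole circuits, so $Q$ ends to the left of its start. It follows an arc of $\Omega$ which contains neither $w$ nor $w^*$. So its leftward steps are $q$-steps of the loom, and it never passes to an earlier block. Therefore, $Q$ lies within one block.

Say that $Q$ is one $p$-step short of $j$ laps. Then $j(p^2 + q^2) \equiv -2p \pmod{2q}$. So $j$ is even and $jp/2 \equiv -1 \pmod q$. Hence $Q$ has $jp - 1 \ge 2q - 3 \ge q$ $p$-steps, and one of them starts at position $p$ or $q + p$ within the block. The former is impossible by $(*)$. In the latter case, the step leaves the block if $q < 2p$. If $q > 2p$, it ends at $q + 2p$, and the next step leaves the block on account of the preliminary hops.
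\end{proof}

The \emph{colour} of a $q$-wire is the colour of the cells where its steps end. In every hop, $w$ and $w^*$ have the same colour.

\begin{lemma} \label{reach}
Draw an arrow from each $q$-wire to each of its targets, regardless of the state. Then every $q$-wire can be reached from every other $q$-wire of the same colour.
\end{lemma}

\begin{proof}
Each $q$-wire has exactly one arrow of kind (a) or (c). These arrows advance along $P$ two steps at a time, passing over the $p$-steps. Since $p + q$ is odd, they lead to all $q$-steps of $P$. By translation invariance, they map the wires over one step bijectively to the wires over another. Finally, on the last step of a run, an arrow of kind (a) followed by one of kind (b) lowers the class by $2p$. Repeating this gives all classes of the same parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{narrow}]
Let $n$ be large and even. Start with $F$ at the left end.

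Suppose that there are \Lf{} wires of both colours, and let $v$ be one of them. Let $w$ be the first $q$-step among those $1, 3, 5, \ldots$ places before $v$ in $\Omega$. Then $w$ and $v$ have opposite colours, and $v$ is one of $w_1, w_3, \ldots, w_{2k - 1}$ in hop (c) for $w$. Take a shortest route of arrows from an \Lf{} wire to $w$. Hop along it and then apply (c) to $w$, stopping at the first cancellation. One must occur. Afterwards all \Lf{} wires are \Lf{} in $\tau$ again, so we can repeat until they all have the same colour. Lemma \ref{safe} applies to each of these hops.

Let $W$ be the total number of wires and let $\beta$ be the charge of the left loom. On a board of odd length, the right loom would have charge $W - \beta$. So Lemma \ref{charge} gives $\beta = W/2 \pm 1$. The state in which all wires are \R{} has charge $W/2$, and each \Lf{} wire changes the charge by $1$ or $-1$ according to its colour. Hence exactly one \Lf{} wire remains.

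The half-turn of the board preserves the properties of being \R{} and \Lf. Use it to copy our construction to the right end. Since $n$ is even, the two looms have the same charge. So the two remaining \Lf{} wires have the same colour, and by Lemma \ref{reach} we can hop from one to the other. Lemma \ref{safe} applies here as well. Place all hops far apart and far from the modifications in $F$ and its copy. We obtain a pseudotour.

The hops divide the board into long stretches. Each stretch is crossed by at least four paths. Each also has an open gate, since in the first half of the construction at most one wire which is \R{} in $\tau$ has become \Lf, and symmetrically in the second. All paths across the stretch follow $\Omega$, so they meet this gate and are tied by it. At each hop at most two of these paths turn back, and so consecutive stretches have a path in common. By Lemmas \ref{end} and \ref{safe}, every cycle crosses some stretch. Thus all cycles are tied, and Lemma \ref{rhombus} yields a tour.
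\end{proof}

\section{Further Work} \label{further}

Our proofs are constructive, but we have not estimated the thresholds in either theorem. For fixed $d$, how does the least valid $N$ in Theorem \ref{main} grow with the length of the longest move? In Theorem \ref{narrow}, the length must be at least quadratic in $q$ when $q = p + 1$, by \cite[Theorem 3]{Kn}.

The symmetry assumption in Theorem \ref{main} cannot be weakened to invariance under sign changes alone. The moves $(\pm 1, 0)$ and $(\pm 1, \pm 1)$ generate $\Z^2$. However, in a pseudotour the cells with the least first coordinate use up all edges at the cells with the next one, and so no large board has a tour. The same happens whenever some coordinate changes by exactly one on every move. Is this the only additional obstacle for sets of moves invariant under sign changes?

Lastly, Theorems \ref{main} and \ref{narrow} show that a skew free leaper tours some board of height $m$ when $m = p + q$ and when $m$ is large. Some heights in between are impossible, such as $m = 2q$ \cite{Kn}. It remains to describe all of them.

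\end{document}
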